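\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\gaD}{\gamma_{{}_D}}
\newcommand{\gaN}{\gamma_{{}_N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
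\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A direct proof of the Morse--Maslov formulas]{A direct proof of the Morse--Maslov formulas\\ for Schr\"odinger operators\\ on star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cox, Jones, Latushkin and Sukhtayev expressed the Morse index of a matrix Schr\"odinger operator on a star-shaped Lipschitz domain through the Maslov index of a path obtained by shrinking the domain. We give a short, self-contained proof of their formulas. Each term in the definition of the Maslov index is shown to be a difference of two Morse indices, and the resulting sum telescopes. Homotopy invariance, crossing forms and resolvent expansions are not needed. We also show by an example that the formula for Robin-type conditions is false as originally stated. We supply the missing term and determine exactly when it can be omitted.
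\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

Smale \cite{S65} showed that the negative Dirichlet eigenvalues of an elliptic operator can be counted by shrinking the domain and recording the moments at which zero is an eigenvalue. For other boundary conditions these moments must be counted with signs. Deng and Jones \cite{DJ11} identified the signed count, for scalar Schr\"odinger operators on star-shaped domains, as a Maslov index. Cox, Jones, Latushkin and Sukhtayev \cite{CJLS} extended this to Lipschitz domains and matrix-valued potentials. Their two main results, Theorems 1.3 and 1.4 of \cite{CJLS}, are the subject of this paper.\footnote{All statements and numbers quoted from \cite{CJLS} are those of the arXiv version. We have not compared it with the journal version.}

These results have two ingredients: the Maslov index equals the change in the Morse index along the deformation, and the Morse index on a small domain can be computed. The first ingredient was proved for general deformations and scalar operators by Cox, Jones and Marzuola \cite{CJM1}, and for general selfadjoint boundary conditions by Latushkin and Sukhtaiev \cite{LS18}; see also \cite{BF98,BZ05,LSS} for abstract versions. The proofs in \cite{CJLS,CJM1,LS18} share one plan. A spectral parameter is added, the resulting family of Lagrangian planes is shown to be differentiable in it, crossing forms are computed on two sides of a rectangle, and homotopy invariance is applied. The second ingredient is obtained in \cite{CJLS} from second-order expansions of resolvents, Riesz projections and transformation operators. We replace both arguments by elementary ones.

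Consider the operator $-\Delta+V$ acting on functions $u\colon\Om\to\bbR^N$. Boundary conditions are described by subspaces of $\cH=H^{1/2}(\dOm)\times H^{-1/2}(\dOm)$, which carries the symplectic form
\[
\omega\big((f_1,g_1),(f_2,g_2)\big)=\langle g_2,f_1\rangle_{1/2}-\langle g_1,f_2\rangle_{1/2}.
\]
Here $\langle\cdot,\cdot\rangle_{1/2}$ is the duality pairing. The next definition is taken from \cite{DJ11,CJLS}.

\begin{definition}
A subspace $\cG\subset\cH$ is \emph{Neumann-based} if $\cG=\{(f,\Theta f)\}$ for a compact selfadjoint operator $\Theta\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$. It is \emph{Dirichlet-based} if $\cG=\{(\Theta'g,g)\}$ for a compact selfadjoint operator $\Theta'\colon H^{-1/2}(\dOm)\to H^{1/2}(\dOm)$. \hfill$\Diamond$
\end{definition}

\begin{hypothesis}\label{hyp}
The following assumptions are in force everywhere below.
\begin{itemize}
\item[(i)] $\Om\subset\bbR^d$, $d\ge2$, is a bounded Lipschitz domain, star-shaped in the sense of \cite{CJLS}: $0\in\Om$, and each ray from $0$ meets $\dOm$ exactly once.
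\item[(ii)] $\cG$ is Neumann-based, or it is Dirichlet-based with $\Theta'\le0$.
\item[(iii)] $V$ is continuous on $\overline\Om$, with values in the real symmetric $N\times N$ matrices. \hfill$\Diamond$
\end{itemize}
\end{hypothesis}

Let $\cD=\{u\in H^1(\Om):\Delta u\in L^2(\Om)\}$, and let $\gaD$ and $\gaN$ be the Dirichlet and weak Neumann traces. Rescaling the domain $t\Om$ to $\Om$, for $t\in(0,1]$, leads to
\[
V_t(x)=V(tx),\qquad L_t=-\Delta+t^2V_t,\qquad \tr_tu=(\gaD u,\,t^{-1}\gaN u).
\]
For a subspace $\cF\subset\cH$, let $L_{t,\cF}$ be the operator $L_t$ in $L^2(\Om)$ with domain $\{u\in\cD:\tr_tu\in\cF\}$, and put $L_\cG=L_{1,\cG}$. The operators $L_{t,\cG}$ are selfadjoint and bounded below, with compact resolvent. This is assumed in \cite{CJLS} and will be proved here. Finally, set
\[
\cK_t=\{u\in\cD:L_tu=0\},\qquad \Upsilon(t)=\tr_t(\cK_t),
\]
and write $\mas(\Upsilon)$ for the Maslov index, relative to $\cG$, of $\Upsilon$ on an interval $[\tau,1]$, $0<\tau<1$.

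We begin with the Dirichlet-based case.

\begin{theorem}\label{thmD}
Assume Hypothesis \ref{hyp} with $\cG$ Dirichlet-based. For all sufficiently small $\tau>0$,
\begin{equation}\label{forD}
\mor(L_\cG)=-\mas(\Upsilon).
\end{equation}
If $\Theta'=0$, then also
\begin{equation}\label{forS}
\mor(L_\cG)=\sum_{t\in[\tau,1)}\dim\ker(L_{t,\cG}).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.3]{CJLS}, without the additional smoothness of $\dOm$ and $V$ required there for \eqref{forS}.

In the Neumann-based case put $\fb(u,v)=\langle\Theta\gaD u,\gaD v\rangle_{1/2}$ for $u,v\in H^1(\Om)$, and regard vectors in $\bbR^N$ as constant functions. Define the symmetric matrix $B$ by $Bp\cdot q=\fb(p,q)$, and let $Q_0$ be the orthogonal projection onto $\ker B$. Theorem 1.4 of \cite{CJLS} asserts that if $Q_0V(0)Q_0$ is invertible on $\ker B$, then for small $\tau$
\begin{equation}\label{old}
\mor(L_\cG)=-\mas(\Upsilon)+\mor(-B)+\mor\big(Q_0V(0)Q_0\big).
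\end{equation}
In this generality the assertion is false: Example \ref{ex} is a scalar Robin problem on the disk for which \eqref{old} reads $1=0$. One more term is needed.

If $p\in\ker B$, then the functional $\fb(p,\cdot)$ vanishes on constants. By the Poincar\'e inequality and the Riesz lemma, there is a unique $w_p\in H^1(\Om)$ of mean zero such that
\begin{equation}\label{wp}
\langle\nabla w_p,\nabla v\rangle=\fb(p,v)\quad\text{for all }v\in H^1(\Om).
\end{equation}
Thus $w_p$ is the harmonic function with Neumann trace $\Theta p$. Define symmetric operators $D\ge0$ and $\Veff$ on $\ker B$ by
\[
Dp\cdot p'=|\Om|^{-1}\langle\nabla w_p,\nabla w_{p'}\rangle,\qquad \Veff=Q_0V(0)Q_0-D.
\]

\begin{theorem}\label{thmN}
Assume Hypothesis \ref{hyp} with $\cG$ Neumann-based. If $\Veff$ is invertible, then for all sufficiently small $\tau>0$,
\begin{equation}\label{forN}
\mor(L_\cG)=-\mas(\Upsilon)+\mor(-B)+\mor(\Veff).
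\end{equation}
In general, for all sufficiently small $\tau>0$, the left-hand side minus the right-hand side lies between $0$ and $\dim\ker\Veff$.
\end{theorem}

We have $D=0$ exactly when $\Theta$ annihilates $\ker B$, and then \eqref{forN} is \eqref{old} under the original assumption. This is so when $B$ is invertible. By the Cauchy--Schwarz inequality it is also so when $\Theta$ is semidefinite, in particular for the Neumann condition. More generally, Theorem \ref{thmN} contains every case in which \eqref{old} can be deduced from $\Om$, $\Theta$ and $V(0)$.

\begin{corollary}\label{cor}
Fix $\Om$, $\Theta$ and the matrix $V(0)$. The following are equivalent:
\begin{itemize}
\item[(a)] for every potential with this value at $0$, \eqref{old} holds for all sufficiently small $\tau$;
\item[(b)] $\Veff$ is invertible and $\mor(\Veff)=\mor(Q_0V(0)Q_0)$.
\end{itemize}
\end{corollary}

The proof has three steps. We list them together with the earlier ideas on which they draw.

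{\bf (i)}\, Inverting one $2\times2$ operator matrix gives the orthogonal projection onto $\Upsilon(t)$, and shows at once that $\Upsilon$ is continuous and Lagrangian (Proposition \ref{path}). This is a weak, second-order version of the invertible double of Booss-Bavnbek, Lesch and Zhu \cite{BLZ}.

{\bf (ii)}\, The Maslov index is evaluated from its definition (Theorem \ref{flow}). The local counts in that definition record intersections of $\Upsilon(t)$ with small rotations of $\cG$. Rotation lowers every eigenvalue or leaves it fixed, so each count is a difference of two Morse indices, and the sum telescopes. Such rotations appear in the work of Cappell, Lee and Miller \cite{CLM}. Counting eigenvalues along a monotone family of boundary conditions is the idea behind Friedlander's formula \cite{Fr}; see \cite{CJM2} for a symplectic treatment. The derivative \eqref{mono} is a formula of the kind studied in \cite{LS20}. The identity in Theorem \ref{flow} is known \cite{CJM1,LS18}; our contribution is its proof.

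{\bf (iii)}\, The Morse index on a small domain is found by rescaling the constant functions and completing a square (Lemma \ref{small}). This is the usual Schur complement argument.

No result of \cite{CJLS} is used. We rely only on textbook Sobolev space and operator theory \cite{McL,Kato}, and on the fact that the Maslov index is well defined.

\smallskip
{\bf Notations.} Function spaces are real and consist of $\bbR^N$-valued functions. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ without subscripts refer to $L^2(\Om)$. The Morse index $\mor$ is the number of negative eigenvalues, with multiplicity. We write $\cY=H^{1/2}(\dOm)$ and identify $H^{-1/2}(\dOm)$ with $\cY$ by the Riesz map. Then $\langle\cdot,\cdot\rangle_{1/2}$ is the scalar product of $\cY$, the operators $\Theta$ and $\Theta'$ act in $\cY$, and $\cH=\cY\oplus\cY$. As in \cite[Section 3]{CJLS}, the complex structure $J$ is determined by $\omega(x,y)=\langle Jx,y\rangle_\cH$, which gives $J(f,g)=(-g,f)$. A subspace $\cF$ is Lagrangian if $\cF=(J\cF)^\perp$. This holds for $\cG$, since $\Theta$ and $\Theta'$ are bounded and selfadjoint.

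\section{Preliminaries on the boundary value problems}

In this section we record the three analytic facts that the proof needs: unique continuation, a lower bound, and the Fredholm property.

The trace $\gaD\colon H^1(\Om)\to\cY$ is bounded and onto, with kernel $H^1_0(\Om)$. We give $\cD$ the norm $(\|u\|_{H^1}^2+\|\Delta u\|^2)^{1/2}$. The bounded operator $\gaN\colon\cD\to\cY$ is defined by Green's formula
\begin{equation}\label{green1}
\langle\gaN u,\gaD v\rangle_{1/2}=\langle\nabla u,\nabla v\rangle+\langle\Delta u,v\rangle,\qquad u\in\cD,\ v\in H^1(\Om);
\end{equation}
see \cite[Chapters 3 and 4]{McL}. Since $V$ is symmetric, it follows that
\begin{equation}\label{green2}
\langle L_tu,v\rangle-\langle u,L_tv\rangle=t\,\omega(\tr_tu,\tr_tv),\qquad u,v\in\cD.
\end{equation}

\subsection{Unique continuation}
Only compactly supported solutions have to be excluded. For these the classical Carleman estimate with a linear weight suffices.

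\begin{lemma}\label{ucp}
If $u\in H^1(\bbR^d)$ has compact support and $|\Delta u|\le C|u|$ almost everywhere, with $\Delta u\in L^2(\bbR^d)$, then $u=0$. Consequently $\tr_t$ is injective on $\cK_t$.
\end{lemma}

\begin{proof}
Norms in this proof are taken in $L^2(\bbR^d)$. For $k>0$ and $v=e^{kx_1}u$ we have $e^{kx_1}\Delta u=(\Delta+k^2-2k\partial_1)v$. The symbol of this operator has modulus at least $2k|\xi_1|$. Plancherel's theorem and the one-dimensional Poincar\'e inequality give
\[
C\|v\|\ge\|e^{kx_1}\Delta u\|\ge2k\|\partial_1v\|\ge 2k\ell^{-1}\|v\|,
\]
where $\ell>0$ bounds the diameter of the support of $u$. Taking $k$ large, we get $v=0$.

If $u\in\cK_t$ and $\tr_tu=0$, then the extension of $u$ by zero lies in $H^1(\bbR^d)$. By \eqref{green1} it solves $\Delta u=t^2V_tu$ in $\bbR^d$, with $V_t$ extended by zero. Hence $u=0$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lower}
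There is $m>0$ such that $\langle(L_t+m)u,u\rangle\ge\|u\|^2$ for all $t\in(0,1]$ and $u\in\dom(L_{t,\cG})$. Moreover:
\begin{itemize}
\item[(i)] In the Dirichlet-based case there is $c>0$ such that, for the same $t$ and $u$, $\langle L_tu,u\rangle\ge t\,(c-t\|V\|_\infty)\|u\|^2$.
\item[(ii)] In the Neumann-based case $L_{t,\cG}$ is the operator associated with the closed semibounded form
\[
\fl_t(u)=\|\nabla u\|^2-t\,\fb(u,u)+t^2\langle V_tu,u\rangle,\qquad u\in H^1(\Om).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\tr_tu=(\Theta'g,g)$. Since $\Theta'\le0$, we have $\|\gaD u\|_\cY^2\le-\|\Theta'\|\langle g,\Theta'g\rangle_{1/2}$. By \eqref{green1},
\begin{align*}
\langle L_tu,u\rangle&=\|\nabla u\|^2-t\langle g,\Theta'g\rangle_{1/2}+t^2\langle V_tu,u\rangle\\
&\ge\frac{t}{1+\|\Theta'\|}\big(\|\nabla u\|^2+\|\gaD u\|_\cY^2\big)-t^2\|V\|_\infty\|u\|^2 .
\end{align*}
The expression in parentheses dominates a multiple of $\|u\|^2$, by Friedrichs' inequality.

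(ii) For some $C$ we have $|\fb(u,u)|\le\frac12\|u\|_{H^1}^2+C\|u\|^2$. Otherwise there are unit vectors $u_n\in H^1(\Om)$ with $|\fb(u_n,u_n)|>\frac12+n\|u_n\|^2$. These tend to zero in $L^2(\Om)$, hence weakly in $H^1(\Om)$, and compactness of $\Theta$ gives the contradiction $\fb(u_n,u_n)\to0$. Thus $\fl_t$ is closed and bounded below uniformly in $t$. Formula \eqref{green1} identifies the associated operator as $L_{t,\cG}$.

In both cases the existence of $m$ follows.
\end{proof}

\subsection{The Fredholm property}
Write $\cG=\ker\beta$, where the surjection $\beta\colon\cH\to\cY$ is $\beta(f,g)=g-\Theta f$ in the Neumann-based case and $\beta(f,g)=f-\Theta'g$ in the Dirichlet-based case.

\begin{lemma}\label{fred}
For $t\in(0,1]$ and $a\in\bbR$, the map $u\mapsto((L_t+a)u,\,\beta\tr_tu)$ from $\cD$ to $L^2(\Om)\times\cY$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
It differs by a compact operator from $u\mapsto(u-\Delta u,\,t^{-1}\gaN u)$ or from $u\mapsto(u-\Delta u,\,\gaD u)$. These maps are isomorphisms, by the Riesz lemma in $H^1(\Om)$ and in $H^1_0(\Om)$, respectively.
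\end{proof}

\section{The Maslov index and rotations of the reference plane}

We recall the definition used in \cite{CJLS}, which comes from \cite{P96,BF98,Fu}, and restate it in terms of the Lagrangian planes
\[
\cG_\theta=e^{\theta J}\cG,\qquad e^{\theta J}=\cos\theta+J\sin\theta .
\]

Regard $\cH$ as a complex Hilbert space in which $i$ acts as $J$. For a Lagrangian subspace $\cF$, let $\Pi_\cF$ be the orthogonal projection onto $\cF$. The reflection $\rho_\cF=2\Pi_\cF-I$ anticommutes with $J$. Suppose that each $\Upsilon(t)$ is Lagrangian, that $t\mapsto\Pi_{\Upsilon(t)}$ is norm continuous, and that $(\Upsilon(t),\cG)$ is a Fredholm pair: the intersection is finite-dimensional and the sum is closed of finite codimension. Then
\[
W_t=-\rho_{\Upsilon(t)}\,\rho_\cG
\]
is a continuous family of unitary operators, and $W_t+I$ is Fredholm.

\begin{definition}\label{defMas}
Choose $\tau=t_0<\dots<t_r=1$ and $\epsilon_j\in(0,\pi/2)$ with the following property. For $t\in[t_{j-1},t_j]$, the spectrum of $W_t$ on the arc $\{e^{i(\pi+2\theta)}:|\theta|\le\epsilon_j\}$ consists of finitely many eigenvalues of finite multiplicity, none at an endpoint of the arc. Put
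\begin{gather}
k(t,\epsilon)=\sum_{0\le\theta\le\epsilon}\dim_\bbC\ker\big(W_t-e^{i(\pi+2\theta)}\big),\nonumber\\
\mas(\Upsilon)=\sum_{j=1}^r\big(k(t_j,\epsilon_j)-k(t_{j-1},\epsilon_j)\big).\label{masdef}
\end{gather}
\hfill$\Diamond$
\end{definition}

The result does not depend on the choices \cite{P96,BF98,Fu}. The $\epsilon_j$ may be taken arbitrarily small. Indeed, for a given $t$ every sufficiently small $\epsilon$ has the required property, it keeps this property for nearby $t$, and $[\tau,1]$ is compact.

\begin{lemma}\label{rot}
For every $\theta$, $\ \dim_\bbC\ker\big(W_t-e^{i(\pi+2\theta)}\big)=\dim_\bbR\big(\Upsilon(t)\cap\cG_\theta\big)$.
\end{lemma}

\begin{proof}
Since the reflections anticommute with $J$, we have $\rho_{\cG_\theta}=e^{2\theta J}\rho_\cG$, and the equation $W_tx=-e^{2\theta J}x$ is equivalent to $\rho_{\cG_\theta}x=\rho_{\Upsilon(t)}x$. Two orthogonal reflections agree precisely on the sum of their common $+1$ and $-1$ eigenspaces. Here this sum is $\cM\oplus J\cM$, with $\cM=\Upsilon(t)\cap\cG_\theta$.
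\end{proof}

\section{The path of boundary traces}

We now check that Definition \ref{defMas} applies to $\Upsilon(t)=\tr_t(\cK_t)$.

\begin{proposition}\label{path}
For $t\in(0,1]$, the subspace $\Upsilon(t)$ is Lagrangian and forms a Fredholm pair with $\cG$. The projection $\Pi_{\Upsilon(t)}$ is norm continuous in $t$.
\end{proposition}

\begin{proof}
Define a bounded operator $A_t$ on $H^1(\Om)$ by
\[
\langle A_tu,v\rangle_{H^1}=t^{-1}\langle\nabla u,\nabla v\rangle+t\langle V_tu,v\rangle .
\]
It is norm continuous in $t$, and $A_t-t^{-1}I$ is compact by Rellich's theorem. Let $\gaD^*\colon\cY\to H^1(\Om)$ be the adjoint of $\gaD$. By \eqref{green1}, the equation $A_tu=\gaD^*g$ means that $u\in\cK_t$ and $\tr_tu=(\gaD u,g)$.

Given $(f,g)\in\cH$, consider the system on $H^1(\Om)\oplus H^1(\Om)$
\begin{equation}\label{double}
Z_t\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}\gaD^*g\\-\gaD^*f\end{pmatrix},\qquad
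Z_t=\begin{pmatrix}A_t&\gaD^*\gaD\\-\gaD^*\gaD&A_t\end{pmatrix}.
\end{equation}
It says that $u,v\in\cK_t$, with $\tr_tu=(\gaD u,\,g-\gaD v)$ and $\tr_tv=(\gaD v,\,\gaD u-f)$. Every solution therefore satisfies
\begin{equation}\label{split}
(f,g)=\tr_tu+J\tr_tv,
\end{equation}
and the two summands are orthogonal by \eqref{green2}. If $f=g=0$, both summands vanish, so $u=v=0$ by Lemma \ref{ucp}. Thus $Z_t$ is injective. It is also Fredholm of index zero, being the sum of $t^{-1}I$, a bounded skew-adjoint operator and a compact operator. Hence $Z_t$ is invertible.

Now \eqref{split} shows that $\cH$ is the orthogonal sum of $\Upsilon(t)$ and $J\Upsilon(t)$, so $\Upsilon(t)$ is Lagrangian. It also shows that $\Pi_{\Upsilon(t)}(f,g)=(\gaD u,\,g-\gaD v)$, where $(u,v)$ solves \eqref{double}. This projection is norm continuous because $Z_t^{-1}$ is.

Finally, take the Fredholm map of Lemma \ref{fred} with $a=0$. The image of its kernel under $\tr_t$ is $\Upsilon(t)\cap\cG$, which is therefore finite-dimensional. Its range meets $\{0\}\times\cY$ in $\{0\}\times\beta(\Upsilon(t))$. So $\beta(\Upsilon(t))$ is closed and of finite codimension, and the same holds for its preimage $\Upsilon(t)+\cG$ under $\beta$.
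\end{proof}

\section{Monotonicity and the computation of the Maslov index}

This section contains the main step of the argument. Here $\tau\in(0,1)$ is arbitrary.

\subsection{Rotating the boundary condition}

\begin{lemma}\label{monot}
There is $\delta>0$ such that, for $(t,\theta)\in[\tau,1]\times[0,\delta]$, the operator $L_{t,\cG_\theta}$ is selfadjoint and bounded below, with compact resolvent. Its eigenvalues $\lambda_1(t,\theta)\le\lambda_2(t,\theta)\le\cdots$ are continuous in $(t,\theta)$ and nonincreasing in $\theta$.
\end{lemma}

\begin{proof}
With $m$ from Lemma \ref{lower}, define $E_{t,\theta}\colon\cD\to L^2(\Om)\times\cY$ by
\[
E_{t,\theta}u=\big((L_t+m)u,\ \beta e^{-\theta J}\tr_tu\big).
\]
This family is norm continuous in $(t,\theta)$ and smooth in $\theta$. The operator $E_{t,0}$ is injective by Lemma \ref{lower}, hence invertible by Lemma \ref{fred}. By compactness, $E_{t,\theta}$ is invertible on $[\tau,1]\times[0,\delta]$ for some $\delta>0$. Therefore
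\[
R_{t,\theta}F:=E_{t,\theta}^{-1}(F,0)=(L_{t,\cG_\theta}+m)^{-1}F
\]
defines a norm continuous family of compact injective operators on $L^2(\Om)$. They are selfadjoint by \eqref{green2}, since $\cG_\theta$ is Lagrangian. Hence $L_{t,\cG_\theta}$ is selfadjoint too.

Fix $t$ and $F$, let $u=R_{t,\theta}F$, and denote $\partial/\partial\theta$ by a dot. Write $\tr_tu=e^{\theta J}y$ with $y=y(\theta)\in\cG$. Then $(L_t+m)\dot u=0$, $\dot y\in\cG$ and $\tr_t\dot u=e^{\theta J}(Jy+\dot y)$. Formula \eqref{green2} with $v=\dot u$ gives
\begin{equation}\label{mono}
\frac{\partial}{\partial\theta}\langle F,R_{t,\theta}F\rangle=\langle F,\dot u\rangle=t\,\omega(y,Jy+\dot y)=t\|y\|_\cH^2\ge0 .
\end{equation}
So $R_{t,\theta}$ is nondecreasing in $\theta$, and it is positive because $R_{t,0}$ is. By the min-max principle its eigenvalues $\mu_1\ge\mu_2\ge\dots>0$ are continuous in $(t,\theta)$ and nondecreasing in $\theta$. It remains to note that $\lambda_n=\mu_n^{-1}-m$.
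\end{proof}

\subsection{The telescoping sum}

\begin{theorem}\label{flow}
For every $\tau\in(0,1)$, $\ \mas(\Upsilon)=\mor(L_{\tau,\cG})-\mor(L_\cG)$.
\end{theorem}

\begin{proof}
Take all $\epsilon_j\le\delta$ in Definition \ref{defMas}. Fix $j$, write $\epsilon=\epsilon_j$, and let $t\in[t_{j-1},t_j]$. By Lemma \ref{ucp}, $\tr_t$ maps $\ker(L_{t,\cG_\theta})$ isomorphically onto $\Upsilon(t)\cap\cG_\theta$. Lemma \ref{rot} then shows that $\lambda_n(t,\epsilon)\ne0$ for all $n$, and that
\[
k(t,\epsilon)=\#\big\{(n,\theta):\ 0\le\theta\le\epsilon,\ \lambda_n(t,\theta)=0\big\}.
\]
This number is finite, so no $\lambda_n(t,\cdot)$ vanishes on a subinterval of $[0,\epsilon]$. Being continuous and nonincreasing, $\lambda_n(t,\cdot)$ thus has exactly one zero in $[0,\epsilon]$ if $\lambda_n(t,0)\ge0>\lambda_n(t,\epsilon)$, and none otherwise. Hence
\[
k(t,\epsilon)=\mor(L_{t,\cG_\epsilon})-\mor(L_{t,\cG}).
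\]
The first term on the right is constant on $[t_{j-1},t_j]$, because the continuous functions $\lambda_n(\cdot,\epsilon)$ do not vanish there. The $j$th term of \eqref{masdef} is therefore $\mor(L_{t_{j-1},\cG})-\mor(L_{t_j,\cG})$. Summing over $j$ completes the proof.
\end{proof}

\section{Proofs of the main theorems}

By Theorem \ref{flow}, formulas \eqref{forD} and \eqref{forN} reduce to the computation of $\mor(L_{\tau,\cG})$ for small $\tau$.

\subsection{Dirichlet-based conditions}

\begin{proof}[Proof of Theorem \ref{thmD}]
If $\tau\|V\|_\infty<c$, then $L_{\tau,\cG}$ is strictly positive by Lemma \ref{lower}(i). Theorem \ref{flow} gives \eqref{forD}.

Now let $\Theta'=0$. We use the classical domain monotonicity argument, as in \cite{S65}. The number $\nu_n(t)=t^{-2}\lambda_n(t,0)$ is the $n$th Dirichlet eigenvalue of $-\Delta+V$ on $t\Om$. We claim that
\begin{equation}\label{strict}
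\nu_n(s)\le0\ \text{ and }\ s<t\quad\Longrightarrow\quad\nu_n(t)<0.
\end{equation}
Extend the first $n$ eigenfunctions on $s\Om$ by zero. In their span choose $u\ne0$ orthogonal to the first $n-1$ eigenfunctions on $t\Om$. Then $\int(|\nabla u|^2+Vu\cdot u)\,dx\le0$. If $\nu_n(t)\ge0$, the eigenfunction expansion on $t\Om$ forces $(-\Delta+V)u=0$ in $t\Om$. But $u$ is supported in the compact subset $s\overline\Om$ of $t\Om$, which contradicts Lemma \ref{ucp}. This proves \eqref{strict}.

Each $\nu_n$ is continuous and $\nu_n(\tau)>0$. By \eqref{strict}, it has exactly one zero in $[\tau,1)$ if $\nu_n(1)<0$, and none otherwise. Summing over $n$ gives \eqref{forS}.
\end{proof}

\subsection{Neumann-based conditions}

\begin{lemma}\label{small}
Let $\cG$ be Neumann-based. For all sufficiently small $\tau>0$,
\begin{equation}\label{bounds}
0\le\mor(L_{\tau,\cG})-\mor(-B)-\mor(\Veff)\le\dim\ker\Veff .
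\end{equation}
The lower bound is attained when $V(x)=V(0)+|x|^{1/4}I$, and the upper bound when $V(x)=V(0)-|x|^{1/4}I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lower}(ii) and the min-max principle, $\mor(L_{\tau,\cG})$ is the largest dimension of a subspace of $H^1(\Om)$ on which $\fl_\tau$ is negative definite. Every $u\in H^1(\Om)$ can be written uniquely as
\[
u=\tau^{-1}p+\tau^{-1/2}q+w,\qquad w=w_p+v,
\]
with $p\in\ker B$, $q\in\ran B$ and $v$ of mean zero. Below, $O(\tau^{1/2})$ denotes a term bounded in modulus by $C\tau^{1/2}(\|\nabla v\|^2+|q|^2+|p|^2)$, with $C$ independent of $\tau$ and $u$. Using the Poincar\'e inequality and $\fb(p,p)=\fb(p,q)=0$, we find
\begin{align*}
\tau\,\fb(u,u)&=Bq\cdot q+2\fb(p,w)+O(\tau^{1/2}),\\
\tau^2\langle V_\tau u,u\rangle&=\langle V_\tau p,p\rangle+O(\tau^{1/2}).
\end{align*}
By \eqref{wp}, $\|\nabla u\|^2-2\fb(p,w)=\|\nabla v\|^2-\|\nabla w_p\|^2$. Therefore
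\begin{equation}\label{diag}
\fl_\tau(u)=\|\nabla v\|^2-Bq\cdot q+|\Om|\,\Veff\,p\cdot p+\big\langle(V_\tau-V(0))p,p\big\rangle+O(\tau^{1/2}).
\end{equation}
The fourth term is $o(1)|p|^2$ as $\tau\to0$, since $V$ is continuous at $0$.

Consequently, for small $\tau$, the form $\fl_\tau$ is negative definite on the subspace where $v=0$ and $q$, $p$ lie in the negative spectral subspaces of $-B$, $\Veff$. This subspace has dimension $\mor(-B)+\mor(\Veff)$. Likewise, $\fl_\tau$ is positive definite on the subspace where $v$ is arbitrary and $q$, $p$ lie in the positive spectral subspaces of $-B$, $\Veff$. This subspace has codimension $\mor(-B)+\mor(\Veff)+\dim\ker\Veff$. These two facts give \eqref{bounds}.

If $V(x)=V(0)\pm|x|^{1/4}I$, the fourth term in \eqref{diag} equals $\pm\kappa\tau^{1/4}|p|^2$ with $\kappa>0$, and it dominates the remainder. We may then add $\ker\Veff$ to the positive subspace for the plus sign, and to the negative subspace for the minus sign. This proves the last assertion.
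\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN} and Corollary \ref{cor}]
By Theorem \ref{flow}, we may replace $\mor(L_{\tau,\cG})$ in \eqref{bounds} by $\mor(L_\cG)+\mas(\Upsilon)$. This proves the theorem, and hence that (b) implies (a). Conversely, applying (a) to the two potentials in Lemma \ref{small} gives
\[
\mor(\Veff)=\mor(Q_0V(0)Q_0)=\mor(\Veff)+\dim\ker\Veff,
\]
which is (b).
\end{proof}

\subsection{A counterexample to the uncorrected formula}
The indices in the following example are computed without using Theorem \ref{flow} or Lemma \ref{small}.

\begin{example}\label{ex}
Let $\Om$ be the unit disk in $\bbR^2$, $N=1$ and $V\equiv\frac12$. Let $\Theta$ be multiplication by $x_1$, so that the boundary condition is $\partial u/\partial n=x_1u$. The operator $\Theta$ is selfadjoint, and it is compact because it factors through $L^2(\dOm)$. Also $B=\int_\dOm x_1\,ds=0$ and $V(0)>0$. In view of Lemmas \ref{lower} and \ref{monot}, all assumptions of \cite[Theorem 1.4]{CJLS} hold, and \eqref{old} predicts $\mor(L_\cG)=-\mas(\Upsilon)$.

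For every $t\in(0,1]$,
\[
\fl_t(1+tx_1)=\pi t^2-2\pi t^2+\frac{t^2}2\Big(\pi+\frac{\pi t^2}4\Big)=\pi t^2\Big(\frac{t^2}8-\frac12\Big)<0 .
\]
On the other hand, if $\int_\dOm u\,ds=0$, then $\int_\dOm u^2\,ds\le\|\nabla u\|^2$, by Dirichlet's principle and Fourier series. On this subspace of codimension one we therefore have $\fl_t(u)\ge\frac12t^2\|u\|^2$. Thus the first eigenvalue of $L_{t,\cG}$ is negative and the second is positive, for all $t\in(0,1]$.

It follows that $\mor(L_\cG)=1$. Moreover, $\Upsilon(t)$ never meets $\cG$ nontrivially, so $\mas(\Upsilon)=0$ for every $\tau$. Hence \eqref{old} fails. Here $w_1=x_1$, $D=1$ and $\Veff=-\frac12$, in agreement with \eqref{forN}. \hfill$\Diamond$
\end{example}

\begin{remark}
The term $-D$ does occur in the eigenvalue expansion in Section 6 of \cite{CJLS}, as the compression to $\ker B$ of the operator called $T_2^{(2)}$ there. It is discarded in the final step, on the ground that $\Theta p=0$ for $p\in\ker B$. However, $p\in\ker B$ means only that the functional $\Theta p$ vanishes on constants. \hfill$\Diamond$
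\end{remark}

\end{document}
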